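\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{xspace}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{strategy}[theorem]{Strategy}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{question}[theorem]{Question}

\newcommand{\Builder}{\textsf{Builder}\xspace}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}[1]{\mathbf{1}[#1]}

\title{Bounded-degree spanning graphs in the\\ semi-random graph process: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the semi-random graph process on $n$ vertices, a player called \Builder is repeatedly offered a uniformly random vertex, which he joins at once to a vertex of his choice. Ben-Eliezer, Gishboliner, Hefetz and Krivelevich proved that with high probability he can build any given $n$-vertex graph of maximum degree $\Delta$ in $(3\Delta/2+o(\Delta))n$ rounds, and in $(\Delta/2+o(\Delta))n$ rounds if $\Delta=\omega(\log n)$.

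We give a short proof of this theorem. We keep their way of repairing a vertex, but never track how many vertices still need repair. Instead, every such vertex follows one fixed schedule, which almost surely repairs it before a fixed deadline, at a random cost. The costs are independent, and Chebyshev's inequality bounds their sum. With one more page, the argument also gives the optimal bound $(\Delta/2+o(\Delta))n$ for all $\Delta$, due to Anastos, Collares, Erde, Kang, Schmid and Sorkin.
\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{semi-random graph process}, suggested by Michaeli and first studied in \cite{BHKPSS}, is a one-player game on the vertex set $[n]$. The player, \Builder, begins with no edges. In every round he is offered a vertex, chosen uniformly at random and independently of the past, and he joins it to any vertex he likes before seeing the next offer. We are interested in how long he needs to obtain a copy of a prescribed $n$-vertex graph $H$ with high probability (w.h.p.), that is, with probability tending to $1$ as $n\to\infty$.

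\begin{question}[Alon, see {\cite[Question 6.2]{BHKPSS}}]\label{q:Alon}
Do $O(n)$ rounds suffice whenever the maximum degree of $H$ is bounded?
\end{question}

The difficulty is that in $O(n)$ rounds a constant fraction of the vertices is typically never offered. \Builder therefore cannot decide in advance where his copy of $H$ will lie.

\paragraph{Main result: a short proof of the linear bound}
Ben-Eliezer, Gishboliner, Hefetz and Krivelevich answered Question~\ref{q:Alon} with the following theorem. The purpose of this paper is to give it a simple proof.

\begin{theorem}[{\cite[Theorem 1.3]{BGHK}}]\label{thm:main}
For every $n$-vertex graph $H$ of maximum degree $\Delta\geq 1$, \Builder has an online strategy which w.h.p.\ produces a copy of $H$ within
$$
\begin{cases}
(\Delta/2+o(\Delta))n \text{ rounds}, & \text{if } \Delta=\omega(\log n),\\
(3\Delta/2+o(\Delta))n \text{ rounds}, & \text{in general.}
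\end{cases}
$$
\end{theorem}

Here $o(\Delta)/\Delta\to 0$ as $\Delta\to\infty$, and $\Delta$ may be a constant or any function of $n$. In the general case our proof gives the error term $O(\sqrt{\Delta\log\Delta})$ for $\Delta\geq 2$, and failure probability at most $2/n$.

\paragraph{The idea of the proof}
A greedy strategy builds all of $H$ except for the edges at a small set $B$ of vertices. As observed in \cite{BGHK}, a vertex $b\in B$ can then be repaired by exchanging its role with that of another vertex $a$. This is possible once the vertices of the \emph{star} formed by $a$ and its neighbours have been offered in a suitable pattern. Any one star may fail, so $b$ needs many.

The bulk of the proof in \cite{BGHK} is a global iteration. In each step, a new family of stars is shared equally among the unrepaired vertices. Talagrand's inequality shows that each of these vertices is likely to be repaired, and Azuma's inequality bounds the number that remain, which determines the parameters of the next step. The first and last steps need separate estimates, and an induction controls the number of steps and their total length.

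We replace this iteration by a schedule for a \emph{single} vertex, which depends on neither $n$ nor $|B|$ (Lemma~\ref{lem:schedule}). In continuous time, the vertex borrows geometrically growing batches of stars for geometrically shrinking periods, until one star succeeds. The periods have a finite sum, so with an unlimited supply of stars \emph{every} vertex is almost surely repaired before a fixed deadline. The only remaining danger is that the supply runs out. But the numbers of stars borrowed by different vertices are i.i.d.\ with a small second moment, so Chebyshev's inequality makes this unlikely. The only other concentration inequality we use is the lower tail bound for a Poisson variable.

\paragraph{The optimal constant}
Anastos, Collares, Erde, Kang, Schmid and Sorkin \cite{ACEKSS} showed that the first bound in Theorem~\ref{thm:main} holds for all $\Delta$. This is asymptotically best possible, as $H$ may have $\Delta n/2$ edges. The same schedule gives a short proof of their result too, in the following form.

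\begin{theorem}[cf.\ {\cite[Theorem 1.2]{ACEKSS}}]\label{thm:optimal}
For every $n$-vertex graph $H$ of maximum degree $\Delta\geq 1$, \Builder has an online strategy which produces a copy of $H$ within $(\Delta/2+O(\Delta^{0.9}))n$ rounds with probability at least $1-3/n$.
\end{theorem}

\subsection{Related Work: Completing an Almost Spanning Graph}

The greedy step and the exchange of roles (Sections~\ref{subsec:first} and~\ref{subsec:switch}) come from \cite{BGHK}, as does the principle of using more stars for less time. We reprove everything that we use. Poissonization was applied to this problem in \cite{ACEKSS}. The proof there has two greedy subphases and a ``bridging phase'', and then finishes with the exchange strategy of \cite{BGHK}. The additional rule in our Section~\ref{sec:optimal} is the idea of their bridging phase, although we need neither their second greedy subphase nor their concentration lemma based on the Hajnal--Szemer\'edi theorem. They also treat the semi-random tree process, which we do not consider.

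Completion procedures for particular graphs appear in \cite{GMP} for perfect matchings and in \cite{PS} for triangle factors. Letting unsuccessful agents make rapidly growing numbers of requests is familiar from parallel load balancing \cite{LW}. Our contribution is the fixed schedule, and the resulting reduction of the completion problem to a sum of independent random variables.

\subsection{Organization and Conventions}

Section~\ref{sec:prelim} collects standard facts, and Section~\ref{sec:main} proves Theorem~\ref{thm:main}. Section~\ref{sec:optimal}, which is not needed for that proof, contains the proof of Theorem~\ref{thm:optimal}.

We take $V(H)=[n]$. Neighbourhoods $N(v)$ and distances always refer to $H$, while the word \emph{joined} refers to \Builder's graph $G$. We use $\Delta$ only as an upper bound on the degrees of $H$, so we may assume that it exceeds a large absolute constant. If our instructions specify no new edge in some round, \Builder plays arbitrarily and we disregard that edge. Logarithms are natural.

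\section{Preliminaries}\label{sec:prelim}

The first lemma is the Poisson limit of the Chernoff bound \cite[Theorem 2.1]{JLR}.

\begin{lemma}\label{lem:Poisson}
If $X$ is a Poisson random variable with mean $\mu>0$, then $\PP[X\leq\mu-x]\leq e^{-x^2/(2\mu)}$ for all $x\geq0$.
\end{lemma}

For Theorem~\ref{thm:main} we need the next lemma only for independent variables, that is, with $D=1$.

\begin{lemma}\label{lem:Chebyshev}
Let $0<\varepsilon\leq1\leq D$, and let $Y_1,\dots,Y_n$ be non-negative integer random variables with $\EE[Y_v^2]\leq\varepsilon^2/D$. Suppose that for each $v$ there are at most $D$ indices $u$, counting $v$ itself, for which $Y_u$ and $Y_v$ are dependent. Then $\PP[\sum_v Y_v>2\varepsilon n]\leq 1/n$.
\end{lemma}

\begin{proof}
Since $Y_v\leq Y_v^2$, the sum has mean at most $\varepsilon n$. By Cauchy--Schwarz every covariance is at most $\varepsilon^2/D$, so the variance of the sum is at most $\varepsilon^2n$. Apply Chebyshev's inequality.
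\end{proof}

\begin{lemma}\label{lem:orientation}
$H$ has an orientation with all out-degrees at most $\lceil\Delta/2\rceil$.
\end{lemma}

\begin{proof}
Add a vertex adjacent to all vertices of odd degree, orient each component along an Euler tour, and delete the added vertex.
\end{proof}

\paragraph{Continuous time}
Give each vertex an independent Poisson clock of rate $1$, and offer the vertex whenever its clock \emph{rings}. The successive offers are independent and uniform, and are independent of the times at which they occur. So this is the original process, with times that \Builder can generate himself. The number of rounds up to time $T$ has mean and variance $Tn$, so by Chebyshev's inequality
\begin{equation}\label{eq:time}
\PP\big[\text{more than } (T+\sqrt T)n \text{ rounds are played by time } T\big]\leq 1/n.
\end{equation}
\Builder may also simulate independent clocks for \emph{imaginary} vertices, whose rings cost no rounds. (Fixing the best outcome of his private randomness makes the strategy deterministic.)

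\section{Building a Graph of Maximum Degree $\Delta$}\label{sec:main}

We first build $H-B$ for a sparse random set $B$. We then explain how one star can repair one vertex of $B$, and how the stars are handed out.

\subsection{The Greedy Embedding and the Case of Large Degree}\label{subsec:first}

\begin{lemma}\label{lem:greedy}
Let $0<s\leq\Delta/2$, and let $B$ be the set of vertices that ring at most $\Delta/2$ times by time $\Delta/2+s$. \Builder can ensure that at this time $G$ contains every edge of $H-B$. The events $v\in B$ are independent, and each has probability at most $e^{-s^2/(2\Delta)}$.
\end{lemma}

\begin{proof}
Orient $H$ as in Lemma~\ref{lem:orientation}. When a vertex rings, \Builder claims one of its missing out-edges, if it has any. A vertex outside $B$ rings at least $\lceil\Delta/2\rceil$ times, and so receives all its out-edges. The last assertion follows from the independence of the clocks and Lemma~\ref{lem:Poisson}.
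\end{proof}

If $\Delta=\omega(\log n)$, take $s=2\sqrt{\Delta\log n}=o(\Delta)$. Then $\PP[B\neq\emptyset]\leq n\cdot n^{-2}$, which together with \eqref{eq:time} proves the first case of Theorem~\ref{thm:main}.

\subsection{Exchanging Roles}\label{subsec:switch}

Fix a maximal set $A\subseteq[n]$ of vertices at pairwise distance at least $3$. The balls of radius $2$ around them cover $[n]$, so
\begin{equation}\label{eq:supply}
|A|\geq n/(\Delta^2+1).
\end{equation}
For $a\in A$, we call $\{a\}\cup N(a)$ a \emph{star}, with \emph{centre} $a$ and \emph{leaves} $N(a)$. The stars are pairwise disjoint.

\begin{setting}\label{setting}
The graph $G$ contains $H-B$, and all stars that meet $B$ have been discarded. At any moment \Builder may \emph{lend} a remaining star to a vertex of $B$, but no star is lent twice. He maintains a partial map $\varphi$ from $V(H)$ to $V(G)$, initially the identity on $[n]\setminus B$. Vertices in its domain are called \emph{placed}, and $\varphi(N(b))$ denotes the set of images of the placed neighbours of $b$.
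\end{setting}

\begin{strategy}\label{strategy}
Suppose that the star with centre $a$ has been lent to $b$. As long as $b$ is not placed, \Builder acts as follows.
\begin{enumerate}
\item When a leaf of the star rings, he joins it to $b$.
\item When $a$ rings, he joins it to a vertex of $\varphi(N(b))$ to which it is not yet joined, if there is one. If now $a$ is joined to all of $\varphi(N(b))$ and $b$ is joined to all of $N(a)$, he \emph{switches} $a$ and $b$ by setting $\varphi(b)=a$ and $\varphi(a)=b$.
\end{enumerate}
\end{strategy}

As the stars are disjoint, \Builder can follow this strategy for all of them at once.

\begin{lemma}\label{lem:switch}
Under Strategy~\ref{strategy} the following hold.
\begin{enumerate}
\item[(a)] At all times, $\varphi$ embeds the subgraph of $H$ induced by the placed vertices into $G$.
\item[(b)] Let $k\geq1$, and let the star with centre $a$ be lent to $b$. Suppose that at some moment $b$ is joined to all of $N(a)$, and $a$ is joined to at least $|N(b)|-k$ vertices of $\varphi(N(b))$. Then $b$ is placed by the time $a$ has rung $k$ more times.
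\end{enumerate}
\end{lemma}

\begin{proof}
Only centres and vertices of $B$ are ever switched, each at most once. So just before $a$ and $b$ are switched, $\varphi$ fixes $a$ and its leaves, and $b$ is not in the image of $\varphi$. Hence the switch keeps $\varphi$ injective. We have $b\notin N(a)$, and the two conditions for switching say precisely that the edges of $H$ from $b$ and from $a$ to placed vertices are mapped to edges of $G$. This proves (a).

The remaining stars avoid $B$, so none of their centres lies in $N(b)$. A placed neighbour of $b$ therefore never changes its image, and the set $\varphi(N(b))$ can only grow. In the situation of (b), if $b$ is still unplaced after a ring of $a$, then $a$ is not yet joined to all of $\varphi(N(b))$, and so this ring joined it to a new vertex of that set. After $k$ such rings, $a$ would be joined to $|N(b)|$ vertices of $\varphi(N(b))$, hence to all of them, a contradiction.
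\end{proof}

Say that a star \emph{fires} during a time interval if, within this interval, each of its leaves rings and afterwards its centre rings $\Delta$ times (further rings are allowed). By Lemma~\ref{lem:switch}(b) with $k=\Delta$,
\begin{equation}\label{eq:fire}
\text{if a star fires after being lent to $b$, then $b$ is placed.}
\end{equation}

\subsection{Meeting a Deadline}\label{subsec:schedule}

Pad each star with imaginary leaves of its own, so that it has exactly $\Delta$ leaves. These count only in the definition of firing, so \eqref{eq:fire} remains true. Also add infinitely many disjoint, wholly imaginary stars of the same shape, to be lent only when the real ones have run out. Imaginary stars repair nothing, but they allow us to define the demand for stars without regard to the supply.

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:schedule}
Suppose that a star fires during an interval of length $t\leq2\Delta$ with probability at least $q>0$. Fix a time $T$, and let $R\subseteq B$ be determined by the history up to time $T$. \Builder can lend stars online, starting at time $T$, so that the following hold.
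\begin{enumerate}
\item[(a)] Almost surely, every $b\in R$ borrows a star that then fires by time $T+t+3$.
\item[(b)] Each $b\in R$ borrows $X_b$ stars, where $X_1,\dots,X_n$ are i.i.d.\ positive integer random variables, independent of the history up to time $T$, with $\EE[X_v^2]\leq\Delta^5/q^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The schedule consists of consecutive stages $j=0,1,2,\dots$, where stage $j$ has length $t\Delta^{-j}$. Their total length is $t+t/(\Delta-1)\leq t+3$. At the start of stage $j$, each $b\in R$ that has not yet stopped borrows
$$
m_j=\lceil\Delta^2/q\rceil\cdot\Delta^{2\Delta j}
$$
new stars. It stops if one of these fires during stage $j$. Let $J_b$ be the stage in which $b$ stops. Note that the schedule looks only at the clocks, and not at $G$ or $\varphi$.

We claim that a given star fires during stage $j$ with probability at least $q\Delta^{-2\Delta j}$. Indeed, clocks of rate $1$ on an interval of length $t\Delta^{-j}$ can be obtained from clocks of rate $1$ on an interval of length $t$, by keeping each ring independently with probability $\Delta^{-j}$ and rescaling time. A firing is witnessed by $2\Delta$ rings, and these are all kept with probability $\Delta^{-2\Delta j}$.

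The stars lent in stage $j$ are disjoint and have the same shape. So, whatever happened earlier, the vertices taking part in this stage fail to stop independently, each with a probability $\delta_j$ that does not depend on the history. By the claim,
$$
\delta_j\leq\big(1-q\Delta^{-2\Delta j}\big)^{m_j}\leq e^{-\Delta^2}.
$$
Thus, given the history up to time $T$, the variables $J_b$ are independent and have the fixed distribution $\PP[J_b\geq j]=\delta_0\cdots\delta_{j-1}\leq e^{-\Delta^2j}$. In particular they are almost surely finite, which proves (a).

The vertex $b$ borrows $X_b=m_0+\dots+m_{J_b}\leq2m_{J_b}$ stars. Since $\Delta$ is large,
$$
\EE[X_b^2]\leq4m_0^2\sum_{j\geq0}\big(\Delta^{4\Delta}e^{-\Delta^2}\big)^j\leq8m_0^2\leq\Delta^5/q^2.
$$
Taking further independent copies as the variables $X_v$ for $v\notin R$, we obtain (b).
\end{proof}

\subsection{Completing the Proof}\label{subsec:proof}

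\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first case was settled in Section~\ref{subsec:first}. For the general case, apply Lemma~\ref{lem:greedy} with $s=5\sqrt{\Delta\log\Delta}$, so that $\PP[v\in B]\leq\Delta^{-12}$. Discard the stars that meet $B$. Since stars are disjoint, there are at most $|B|$ of these.

A star fires during an interval of length $t=\Delta+2s$ if all its leaves ring in the first $s$ units of time and its centre rings $\Delta$ times in the remaining $\Delta+s$. By Lemma~\ref{lem:Poisson}, this has probability at least $1-\Delta e^{-s}-e^{-s^2/(4\Delta)}\geq1/2$. \Builder follows Strategy~\ref{strategy}, lending stars as in Lemma~\ref{lem:schedule} with $T=\Delta/2+s$, $R=B$ and $q=1/2$.

The number of stars discarded or lent is at most $\sum_vY_v$, where
$$
Y_v=\one{v\in B}\cdot(1+X_v).
$$
These variables are independent, and
$$
\EE[Y_v^2]\leq\Delta^{-12}\cdot4\,\EE[X_v^2]\leq16\Delta^{-7}\leq\Delta^{-6}.
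$$
By Lemma~\ref{lem:Chebyshev} with $D=1$ and $\varepsilon=\Delta^{-3}$, and by \eqref{eq:supply}, we have $\sum_vY_v\leq2n/\Delta^3\leq|A|$ with probability at least $1-1/n$. In that case no imaginary star is lent. By Lemma~\ref{lem:schedule}(a) and \eqref{eq:fire}, all vertices are then almost surely placed by time $3\Delta/2+3s+3$, and by Lemma~\ref{lem:switch}(a) the map $\varphi$ embeds $H$ into $G$. In view of \eqref{eq:time}, \Builder succeeds within $(3\Delta/2+O(\sqrt{\Delta\log\Delta}))n$ rounds with probability at least $1-2/n$.
\end{proof}

\section{Reaching the Optimal Constant}\label{sec:optimal}

Lemma~\ref{lem:schedule} can also be used with $t=2$, at a cost of $\Delta^{O(\Delta)}$ stars per vertex. To afford this, we first repair all but a tiny part of $B$. As in the bridging phase of \cite{ACEKSS}, we give each $b\in B$ just a few stars, and let the neighbours of $b$ do most of the work of their centres.

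\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
Let $k=\lceil\Delta^{0.45}\rceil$ and apply Lemma~\ref{lem:greedy} with $s=2k^2$. Discard the at most $(\Delta+1)|B|$ stars that contain a vertex of $B$ or a neighbour of one, and lend $k$ stars to each $b\in B$. \Builder follows Strategy~\ref{strategy} during two consecutive intervals $I_1,I_2$ of length $s$, with one additional rule:
\begin{quote}
When a vertex $u$ with a neighbour in $B$ rings, join it, if possible, to a new centre among the stars lent to the vertices of $N(u)\cap B$.
\end{quote}
Such a vertex lies in no remaining star, so the rules do not conflict. The additional edges do not affect the proof of Lemma~\ref{lem:switch}.

Call a vertex, real or imaginary, \emph{slow} if it lies in $B$ or rings at most $k^2$ times in one of $I_1,I_2$. This depends only on its own clock, and by Lemmas~\ref{lem:Poisson} and~\ref{lem:greedy} it has probability at most
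$$
e^{-2k^4/\Delta}+2e^{-k^2/4}\leq\rho:=3e^{-2\Delta^{0.8}}.
$$
Call $v\in[n]$ \emph{crowded} if at least $k$ slow vertices of $H$ lie within distance $2$ of it. Call it \emph{unlucky} if $v\in B$ and each of its $k$ stars contains a slow vertex. Since the lent stars are disjoint and avoid $B$, given $B$ its vertices are unlucky independently, with a common probability that does not depend on $B$. The probabilities of being crowded and of being unlucky are each at most
\begin{equation}\label{eq:rare}
\big((\Delta^2+1)\rho\big)^k\leq e^{-\Delta^{1.25}}.
\end{equation}

\begin{claim}\label{claim:bridge}
If no imaginary star has been lent, then every $b\in B$ that is neither crowded nor unlucky is placed by the end of $I_2$.
\end{claim}

\begin{proof}
Take a star lent to $b$ with no slow vertex, and let $a$ be its centre. Suppose that $b$ is unplaced at the end of $I_1$. Then $b$ is joined to all of $N(a)$. If $u\in N(b)$ is not slow, then $\varphi(u)=u$. Moreover, $u$ has fewer than $k$ neighbours in $B$, as $b$ is not crowded. So the additional rule asks for fewer than $k^2$ edges at $u$, and $u$ is joined to $a$ by the end of $I_1$. Fewer than $k$ vertices of $N(b)$ are slow, and $a$ rings at least $k$ times in $I_2$, so Lemma~\ref{lem:switch}(b) applies.
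\end{proof}

At the end of $I_2$, \Builder continues with Strategy~\ref{strategy} and applies Lemma~\ref{lem:schedule} with $t=2$ to the set $R$ of crowded or unlucky vertices of $B$. Allowing one unit of time for the leaves and one for the centre, we see that a star fires with probability at least $(1-1/e)^\Delta/(e\,\Delta!)\geq q:=\Delta^{-2\Delta}$. Hence $\EE[X_v^2]\leq\Delta^{4\Delta+5}$.

The total number of stars discarded or lent is at most $\sum_v(Y_v+Z_v)$, where
\begin{align*}
Y_v&=\one{v\in B}\cdot(\Delta+1+k)+\one{v\text{ is unlucky}}\cdot X_v,\\
Z_v&=\one{v\text{ is crowded}}\cdot X_v.
\end{align*}
The variables $Y_v$ are independent, and $Z_u,Z_v$ are independent whenever $u$ and $v$ are at distance more than $4$. By \eqref{eq:rare}, all their second moments are at most
$$
2(3\Delta)^2\rho+2e^{-\Delta^{1.25}}\Delta^{4\Delta+5}\leq\Delta^{-11}.
$$
Apply Lemma~\ref{lem:Chebyshev} to each of the two families, with $D=\Delta^5$ and $\varepsilon=\Delta^{-3}$. With probability at least $1-2/n$ we get $\sum_v(Y_v+Z_v)\leq4n/\Delta^3\leq|A|$, so no imaginary star is lent. In that case Claim~\ref{claim:bridge}, Lemma~\ref{lem:schedule}(a) and \eqref{eq:fire} show that almost surely all vertices are placed by time $\Delta/2+3s+5=\Delta/2+O(\Delta^{0.9})$. Lemma~\ref{lem:switch}(a) and \eqref{eq:time} complete the proof.
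\end{proof}

\end{document}
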